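\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of bounded gaps between Sato--Tate primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\QQ$ be an elliptic curve without complex multiplication. Gillman, Kural, Pascadi, Peng, and Sah found bounded gaps and Green--Tao patterns among the primes whose normalized Frobenius trace lies in a given interval. We give a short proof of both theorems, including their explicit bounds. The main observation is that the qualitative Sato--Tate law bounds every twisted symmetric power $L$-function from below, well enough that the Siegel--Walfisz estimate follows from the quotient rule. As a result, we need no zero-free region, Siegel-type theorem, or moment estimate for these $L$-functions.
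\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a non-CM elliptic curve $E/\QQ$ of conductor $N_E$. For $p\nmid N_E$, define $\theta_p\in[0,\pi]$ by $p+1-\#E(\mathbb F_p)=2\sqrt p\cos\theta_p$. The Sato--Tate law, a theorem of Barnet-Lamb, Geraghty, Harris, and Taylor \cite{BGHT}, says that every continuous function $g$ on $[-1,1]$ satisfies
\begin{equation}\label{eq:ST}
\lim_{x\to\infty}\frac1{\pi(x)}\sum_{p\le x,\ p\nmid N_E}g(\cos\theta_p)=\int g\,d\mu_{ST},\qquad d\mu_{ST}:=\frac2\pi\sqrt{1-t^2}\,dt.
\end{equation}
For an interval $I\subseteq[-1,1]$, write $\mc P_I=\{p_{I,1}<p_{I,2}<\cdots\}$ for the set of primes $p\nmid N_E$ with $\cos\theta_p\in I$.

After the work of Goldston, Pintz, and Y\i ld\i r\i m \cite{GPY} and of Zhang \cite{Z}, Maynard \cite{M} and Tao showed that intervals of bounded length contain any prescribed number of primes infinitely often. Gillman, Kural, Pascadi, Peng, and Sah \cite{GKPPS} carried this over to $\mc P_I$. The purpose of this paper is to give a simpler proof of their main result \cite[Theorem 3.3]{GKPPS}. The explicit form is Theorem~\ref{thm:gaps} below; we begin with a consequence that needs less notation.

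\begin{theorem}\label{thm:gaps-intro}
For each interval $I\subseteq[-1,1]$ of positive length there is a constant $C_I>0$ such that, for all non-CM elliptic curves $E/\QQ$ and all $m\ge1$,
\[
\liminf_{n\to\infty}(p_{I,n+m}-p_{I,n})\le\exp(C_Im).
\]
\end{theorem}

Following Pintz \cite{P1,P2} and Vatwani and Wong \cite{VW}, the same authors combined their result with the Green--Tao theorem \cite[Theorem 4.5]{GKPPS}. We shorten this argument too, proving the explicit form in Theorem~\ref{thm:GT}. A finite set of nonnegative integers is called \emph{admissible} if it misses a residue class modulo every prime.

\begin{theorem}\label{thm:GT-intro}
The constant $C_I$ can be chosen so that, for all $E$ and $m$ as above, every admissible set $\mc H$ with $|\mc H|\ge\exp(C_Im)$ has a subset $\mc H'$ of size $m+1$ for which $\{n\in\NN:n+\mc H'\subseteq\mc P_I\}$ contains arbitrarily long arithmetic progressions.
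\end{theorem}

\begin{remark}
The corresponding statements in \cite{GKPPS} assume $\mu_{ST}(I)\ge0.36$, because only eight symmetric powers of $E$ were then known to be automorphic. The removal of that restriction is owed to Newton and Thorne \cite{NT}. We use their theorem only to verify the automorphy hypothesis of Theorems~\ref{thm:gaps} and~\ref{thm:GT}, which is the same as in \cite{GKPPS}.
\end{remark}

\subsection{Overview of the proof}
As in \cite{GKPPS}, we minorize $\one_I$ by a polynomial and apply Maynard's sieve. This calls for a Bombieri--Vinogradov theorem for the coefficients of $L(s,\Sym^\ell E)$ at primes, and the delicate part of such a theorem is the range of small moduli. In \cite{GKPPS} this range is handled by a zero-free region, a Siegel-type bound for a possible exceptional zero, and the resulting prime number theorem. Jiang, L\"u, Thorner, and Wang \cite{JLTW} found a gap in the proof of the Siegel-type bound quoted there. They proved a replacement and improved the level of distribution. Thorner \cite{T} later excluded the exceptional zero, using higher symmetric powers and an auxiliary product of Rankin--Selberg $L$-functions. For an extension of \cite{GKPPS} to pairs of newforms, see \cite{CCGM}.

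We avoid the study of zeros. The coefficients at primes have mean square $1$ and nonconstant modulus, so by \eqref{eq:ST} their mean absolute value is less than some $\kappa<1$. Taking absolute values in the Euler product gives
\[
|L(\sigma+it,\Sym^\ell E\otimes\chi)|\gg(\sigma-1)^\kappa\qquad(1<\sigma\le2),
\]
uniformly in $t$ and $\chi$. On the line $\sigma=1+1/\log x$, each differentiation of $L'/L$ therefore costs $(\log x)^\kappa$, while it multiplies the coefficients near $x$ by $\log x$. Differentiating many times saves any power of $\log x$.

Two further steps become shorter. For large moduli we truncate Vaughan's identity at $x^\eps$, so the truncated series can be bounded trivially. One use of the functional equation then replaces the mean square estimates for $L$ and $L'$. In the Green--Tao argument we write the sieve weights in terms of independent variables of mean zero, which reduces the main sieve computation to an Euler product.

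The level of distribution we reach is that of \cite{JLTW}, so our statements could also be assembled from \cite{GKPPS,JLTW,NT}; the contribution here is the proof. Several of its ingredients are borrowed. Polynomial minorants were used in this setting by Lemke Oliver and Thorner \cite{LT}. The small average size of Hecke eigenvalues was exploited by Elliott, Moreno, and Shahidi \cite{EMS}. High derivatives take the place of a zero-free region in work of Iwaniec and Kowalski \cite[pp.~40--42]{IK} and Koukoulopoulos \cite{K}. The treatment of large moduli rests on ideas of Gallagher \cite{G}, Vaughan \cite{V}, and Ramachandra \cite{R}.

Section~\ref{sec:input} states the Bombieri--Vinogradov estimate. Sections~\ref{sec:gaps} and~\ref{sec:GT} deduce the main theorems from it and from the results of Maynard, Polymath, and Pintz that are also quoted in \cite{GKPPS}. (Maynard's result relies on the classical Bombieri--Vinogradov theorem.) Section~\ref{sec:L} recalls the functional equation, and Sections~\ref{sec:SW} and~\ref{sec:BV} prove the estimate.

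\subsection{Conventions}
The letter $p$ always denotes a prime, $P^-(n)$ is the least prime factor of $n$, and $\tau_j$ is the $j$-fold divisor function, with $\tau=\tau_2$. We use freely the bounds $\tau_j(n)\ll n^\eps$ and $\sum_{n\le x}\tau_j(n)^r\ll x(\log x)^{O_{j,r}(1)}$. We write $s=\sigma+it$ and $T=|t|+2$. The parameters $x$ and $N$ are large. Unless called absolute, implied constants may depend on fixed data such as $E$, $\ell$, $\mc H$, and $\eps$, but never on a character, a residue class, or a test function $\phi$.

\section{Arithmetic input to the sieve}\label{sec:input}

The Chebyshev polynomials $U_\ell$, given by
\[
U_\ell(\cos\theta)=\sum_{j=0}^\ell e^{i(\ell-2j)\theta},
\]
have degree $\ell$ and are orthonormal for $\mu_{ST}$. We call $\Sym^\ell E$ \emph{automorphic} if there is a unitary cuspidal automorphic representation of $\GL_{\ell+1}(\mathbb A_\QQ)$ that is unramified at each $p\nmid N_E$, with Satake parameters $e^{i(\ell-2j)\theta_p}$ for $0\le j\le\ell$. The hypotheses of the main theorems of \cite{GKPPS} are as follows.

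\begin{assumption}\label{ass}
There are real numbers $b_0>0$ and $b_1,\dots,b_{\ell_{\max}}$ such that
\begin{equation}\label{eq:minorant}
\sum_{\ell=0}^{\ell_{\max}}b_\ell U_\ell\le\one_I\quad\text{on }[-1,1],
\end{equation}
and $\Sym^\ell E$ is automorphic for $1\le\ell\le\ell_{\max}$.
\end{assumption}

Our bounds are expressed through
\[
\vartheta:=\frac{2}{\max(4,\ell_{\max}+1)}.
\]
This is at least the quantity $\widetilde\theta=1/\max(2,\ell_{\max}-1)$ used in \cite{GKPPS}, so our bounds imply theirs. The sieve needs only the following estimate, which is proved in Section~\ref{sec:BV}.

\begin{theorem}\label{thm:BV}
Let $\ell\ge1$, suppose that $\Sym^\ell E$ is automorphic, and put
\[
\mc E_\ell(x,q):=\max_{(a,q)=1}\Biggl|\sum_{\substack{x<p\le2x\\p\equiv a\ (\mathrm{mod}\ q)}}U_\ell(\cos\theta_p)\Biggr|.
\]
If $0<\theta<2/\max(4,\ell+1)$ and $A>0$, then $\sum_{q\le x^\theta}\mc E_\ell(x,q)\ll x(\log x)^{-A}$.
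\end{theorem}

\section{Bounded gaps between Sato--Tate primes}\label{sec:gaps}

We use Maynard's weights without modification. Fix an admissible set $\mc H=\{h_1,\dots,h_k\}$, a number $0<\rho<1/4$, and a nonzero smooth function $F\colon\RR^k\to[0,\infty)$ supported on the simplex $\{t_i\ge0,\ \sum t_i\le1\}$. Put
\[
R:=N^\rho,\qquad D_0:=\log\log\log N,\qquad W:=\prod_{p\le D_0}p,\qquad B:=\prod_{D_0<p\le R}\frac p{p-1}\asymp\frac{\varphi(W)}W\log N.
\]
Let $v$ be any class modulo $W$ with $(v+h_i,W)=1$ for all $i$. For $\mb r\in\NN^k$, let
\[
y_{\mb r}:=F\Bigl(\frac{\log r_1}{\log R},\dots,\frac{\log r_k}{\log R}\Bigr)
\]
if $r_1\cdots r_k$ is squarefree and coprime to $W$, and let $y_{\mb r}:=0$ otherwise. Define
\begin{equation}\label{eq:weights}
\lambda_{\mb d}:=\prod_{i=1}^k\mu(d_i)d_i\sum_{\mb r:\ d_i\mid r_i\,\forall i}\frac{y_{\mb r}}{\prod_i\varphi(r_i)},\qquad
w_n:=\Biggl(\sum_{\mb d:\ d_i\mid n+h_i\,\forall i}\lambda_{\mb d}\Biggr)^2
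\end{equation}
for $N\le n<2N$ with $n\equiv v\pmod W$, and set $w_n:=0$ for all other $n$. If $\lambda_{\mb d}\ne0$, then $d_1\cdots d_k$ is at most $R$ and divides $P:=\prod_{D_0<p\le R}p$. Since $d\sum_{d\mid r\mid P}1/\varphi(r)=B$ for $d\mid P$, we have
\begin{equation}\label{eq:lambda}
\lambda_{\mb d}\ll B^k.
\end{equation}
We quote two facts about these weights, neither of which involves $E$. Write
\[
\mc M(F):=\|F\|_{L^2(\RR^k)}^{-2}\sum_{i=1}^k\Bigl\|\int_\RR F\,dt_i\Bigr\|_{L^2(\RR^{k-1})}^2.
\]

\begin{proposition}[{\cite[Proposition 4.1]{M}, \cite[Theorem 23]{Po}}]\label{prop:maynard}
As $N\to\infty$,
\[
S_1:=\sum_nw_n\asymp\frac{NB^k}W,\qquad S_2:=\sum_{i=1}^k\ \sum_{n:\ n+h_i\ \mathrm{prime}}w_n=\bigl(\rho\mc M(F)+o(1)\bigr)S_1.
\]
Moreover, there is an absolute constant $C_0>0$ such that $\sup_F\mc M(F)\ge\log k-C_0$ for $k\ge C_0$.
\end{proposition}

The class $v=v(N)$ is arbitrary in \cite{M}, so these estimates are uniform in $v$. The supremum in \cite{Po} is over square-integrable $F$. It equals ours because $\mc M(|F|)\ge\mc M(F)$ and $\mc M$ is continuous in the $L^2$ norm on the simplex.

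Set $C:=e^{C_0+1}$ and $X(n):=\#\{i:n+h_i\in\mc P_I\}$.

\begin{proposition}\label{prop:mass}
Under Assumption~\ref{ass}, let $m\ge1$ and $k\ge C\exp(2m/(b_0\vartheta))$. Then there are $\rho$, $F$, and $\delta>0$ such that, for all large $N$ and all $v$,
\[
\sum_{n:\ X(n)>m}w_n\ge\delta S_1.
\]
\end{proposition}

\begin{proof}
We have $\sup_F\mc M(F)>2m/(b_0\vartheta)$, so we may fix $F$ and $0<2\rho<\theta<\vartheta$ with $b_0\rho\mc M(F)>m$. By \eqref{eq:minorant},
\[
\sum_nX(n)w_n\ge b_0S_2+\sum_{i=1}^k\sum_{\ell=1}^{\ell_{\max}}b_\ell S_{i,\ell},\qquad S_{i,\ell}:=\sum_{n:\ n+h_i\ \mathrm{prime}}U_\ell(\cos\theta_{n+h_i})w_n.
\]
Expand the square in $w_n$ as a sum over pairs $\mb d,\mb e$. For each pair, the congruences on $n$ are either inconsistent or define one class modulo
\[
q=W\operatorname{lcm}(d_1\cdots d_k,\,e_1\cdots e_k)\le WR^2\le N^\theta.
\]
Each $q$ arises from at most $\tau(q)^{2k}$ pairs. The sum over $n$ in the class is $O(1+\mc E_\ell(N,q))$, because the shift by $h_i$ affects $O(1)$ terms and a non-reduced class contains at most one prime. Trivially $1+\mc E_\ell(N,q)\ll N/q$. Hence \eqref{eq:lambda}, Cauchy--Schwarz, and Theorem~\ref{thm:BV} give
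\[
S_{i,\ell}\ll B^{2k}\Biggl(\sum_{q\le N^\theta}\frac{N\tau(q)^{4k}}q\Biggr)^{1/2}\Biggl(\sum_{q\le N^\theta}\bigl(1+\mc E_\ell(N,q)\bigr)\Biggr)^{1/2}\ll\frac N{\log N}=o(S_1).
\]
Thus $\sum_nX(n)w_n\ge(m+k\delta)S_1$ for some fixed $\delta>0$ and all large $N$. The claim follows because $X(n)\le m+k\one_{X(n)>m}$.
\end{proof}

\begin{theorem}\label{thm:gaps}
Under Assumption~\ref{ass}, for every $m\ge1$ we have
\[
\liminf_{n\to\infty}(p_{I,n+m}-p_{I,n})\ll\frac m{b_0\vartheta}\exp\Bigl(\frac{2m}{b_0\vartheta}\Bigr),
\]
with an absolute implied constant.
\end{theorem}

\begin{proof}
Let $k=\lceil C\exp(2m/(b_0\vartheta))\rceil$. The $k$ smallest primes exceeding $k$ form an admissible set of diameter $O(k\log k)$. For this set, Proposition~\ref{prop:mass} gives infinitely many $n$ with $X(n)\ge m+1$. Finally, integrating \eqref{eq:minorant} shows that $b_0\le1$, so $\log k\ll m/(b_0\vartheta)$ with an absolute constant.
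\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps-intro}]
Choose a continuous function $g\le\one_I$ with $\int g\,d\mu_{ST}=3\eps>0$, and a real polynomial $f$ with $|f-g|\le\eps$ on $[-1,1]$. Then $f-\eps$ is a minorant as in \eqref{eq:minorant}, with $b_0\ge\eps$, and it depends only on $I$. By \cite[II, Theorem A]{NT} and the modularity of $E$, the power $\Sym^\ell E$ is automorphic for every $\ell\ge1$. So Theorem~\ref{thm:gaps} applies with $b_0\vartheta$ independent of $E$.
\end{proof}

\section{Green--Tao for clusters of Sato--Tate primes}\label{sec:GT}

We keep the notation of Section~\ref{sec:gaps} and put $P_{\mc H}(n):=\prod_i(n+h_i)$. Arithmetic progressions are supplied by the following criterion of Pintz.

\begin{theorem}[{\cite[Theorem 5]{P1}}]\label{thm:pintz}
Let $\mc H$ be admissible of size $k$, let $c_1,c_2>0$, and let $\mc A\subseteq\NN$. Suppose that $P^-(P_{\mc H}(n))\ge n^{c_1}$ for all $n\in\mc A$, and that $|\mc A\cap[1,x]|\ge c_2x(\log x)^{-k}$ for all large $x$. Then $\mc A$ contains arbitrarily long arithmetic progressions.
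\end{theorem}

To apply it, we need to know that the weights $w_n$ concentrate on almost primes. This principle is due to Pintz \cite{P1,P2}. The coefficients $z_{\mb r}$ below also appear, after a longer calculation, in \cite[Lemma 4.2]{GKPPS}.

\begin{lemma}\label{lem:rough}
For fixed $0<\gamma<1-4\rho$, we have
\[
\sum_{n:\ P^-(P_{\mc H}(n))\le N^\gamma}w_n\ll(\gamma^2+o(1))S_1
\]
uniformly in $v$, with an implied constant independent of $\gamma$.
\end{lemma}

\begin{proof}
Take $N$ so large that $D_0>\max|h_i-h_j|$. In the manner of Selberg's pseudocharacters, put
\[
\xi_{p,i}(n):=\frac{1-p\one_{p\mid n+h_i}}{p-1},\qquad\xi_{\mb r}:=\prod_{i=1}^k\prod_{p\mid r_i}\xi_{p,i}.
\]
Throughout the proof, $\mb r$ and $\mb r'$ run over the $R^{1+o(1)}$ tuples whose product is at most $R$ and divides $P$. Interchanging the sums in \eqref{eq:weights} gives
\begin{equation}\label{eq:xi}
w_n=\Bigl(\sum_{\mb r}y_{\mb r}\xi_{\mb r}(n)\Bigr)^2\qquad(N\le n<2N,\ n\equiv v\ (\mathrm{mod}\ W)).
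\end{equation}
Let $\EE$ denote the mean over a period. For $p>D_0$ and $i\ne j$,
\[
\EE\xi_{p,i}=0,\qquad\EE\xi_{p,i}^2=\frac1{p-1},\qquad\EE\xi_{p,i}\xi_{p,j}=-\frac1{(p-1)^2}.
\]
Distinct primes are independent by the Chinese remainder theorem, so
\begin{equation}\label{eq:gram}
\sum_{\mb r,\mb r'}|\EE\xi_{\mb r}\xi_{\mb r'}|\le\prod_{D_0<p\le R}\Bigl(1+\frac k{p-1}+\frac{k^2}{(p-1)^2}\Bigr)\ll B^k.
\end{equation}

Now fix $i$ and a prime $p\le N^\gamma$, and consider the $n$ in \eqref{eq:xi} with $p\mid n+h_i$. There are none unless $p>D_0$. For these $n$ we have $\xi_{p,i}(n)=-1$ and $\xi_{p,j}(n)=1/(p-1)$ for $j\ne i$. Let $\mb r^{(j)}$ denote $\mb r$ with $r_j$ replaced by $pr_j$. Then
\[
w_n=\Bigl(\sum_{p\nmid r_1\cdots r_k}z_{\mb r}\xi_{\mb r}(n)\Bigr)^2,\qquad
z_{\mb r}:=y_{\mb r}-y_{\mb r^{(i)}}+\sum_{j\ne i}\frac{y_{\mb r^{(j)}}}{p-1}\ll\frac{\log p}{\log N}+\frac1p,
\]
the last bound holding because $F$ is Lipschitz. Each product $\xi_{\mb r}\xi_{\mb r'}$ occurring here is bounded by $1$ and has a period that is at most $R^2$ and coprime to $pW$. Its sum over our $n$, which form a progression modulo $pW$, is therefore $\frac N{pW}\EE\xi_{\mb r}\xi_{\mb r'}+O(R^2)$. By \eqref{eq:gram},
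\[
\sum_{n:\ p\mid n+h_i}w_n\ll\Bigl(\frac{(\log p)^2}{p(\log N)^2}+\frac1{p^3}\Bigr)S_1+R^{4+o(1)}.
\]
Summing over $i$ and $D_0<p\le N^\gamma$ gives $O\bigl((\gamma^2+D_0^{-2})S_1+N^{\gamma+4\rho+o(1)}\bigr)$, as required.
\end{proof}

\begin{theorem}\label{thm:GT}
Under Assumption~\ref{ass}, let $m\ge1$ and let $\mc H$ be admissible of size $k\ge C\exp(2m/(b_0\vartheta))$. Then $\mc H$ has a subset $\mc H'$ of size $m+1$ such that $\{n\in\NN:n+\mc H'\subseteq\mc P_I\}$ contains infinitely many nontrivial arithmetic progressions of each length.
\end{theorem}

\begin{proof}
For small fixed $\gamma>0$, Proposition~\ref{prop:mass} and Lemma~\ref{lem:rough} show that the set
\[
\mc A:=\{n\in\NN:X(n)>m,\ P^-(P_{\mc H}(n))\ge n^{\gamma/2}\}
\]
satisfies $\sum_{n\in\mc A}w_n\ge\delta S_1/2$ for all large $N$ and all $v$. If $n\in\mc A$, then $P_{\mc H}(n)$ has $O(1)$ divisors, so $w_n\ll B^{2k}$ by \eqref{eq:lambda}. Hence each class $v$ contains $\gg N/(WB^k)$ elements of $\mc A\cap[N,2N)$. By admissibility, the number of available classes $v$ is at least
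\[
\prod_{k<p\le D_0}(p-k)\gg W\Bigl(\frac{\varphi(W)}W\Bigr)^k.
\]
Thus $|\mc A\cap[N,2N)|\gg N(\log N)^{-k}$, and $\mc A$ contains arbitrarily long progressions by Theorem~\ref{thm:pintz}.

Color each $n\in\mc A$ by an $(m+1)$-element set $\mc H'\subseteq\mc H$ with $n+\mc H'\subseteq\mc P_I$. By van der Waerden's theorem, one of the finitely many color classes contains arbitrarily long progressions, and hence infinitely many of each length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GT-intro}]
In proving Theorem~\ref{thm:gaps-intro} we verified Assumption~\ref{ass} with $b_0\vartheta$ depending only on $I$. Now apply Theorem~\ref{thm:GT}.
\end{proof}

\section{Twisted symmetric power \texorpdfstring{$L$}{L}-functions}\label{sec:L}

We turn to Theorem~\ref{thm:BV}. Fix $\ell\ge1$, put $d:=\ell+1$, and let $\Pi$ be the cuspidal representation attached to $\Sym^\ell E$. From now on $\chi$ is a primitive character of conductor $q\ge1$. For $\sigma>1$ we abbreviate
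\[
L(s,\chi):=\prod_{p\nmid N_E}\prod_{j=0}^\ell\bigl(1-e^{i(\ell-2j)\theta_p}\chi(p)p^{-s}\bigr)^{-1}=\sum_n\frac{a(n)\chi(n)}{n^s},
\]
and write
\[
\frac1{L(s,\chi)}=\sum_n\frac{\tilde a(n)\chi(n)}{n^s},\qquad-\frac{L'}L(s,\chi)=\sum_n\frac{c(n)\chi(n)}{n^s}.
\]
The sequences $a,\tilde a,c$ do not depend on $\chi$. The Euler product gives $|a|,|\tilde a|\le\tau_d$ and $|c|\le d\Lambda$. For $p\nmid N_E$ it also gives $a(p)=U_\ell(\cos\theta_p)$ and $c(p)=a(p)\log p$.

\subsection{The functional equation}
We use the following standard facts about the cuspidal representation $\Pi_\chi:=\Pi\otimes\chi$; see \cite[\S5.12]{IK} and \cite[\S2]{JLTW}.
\begin{itemize}
\item The function $N_\chi^{s/2}L_\infty(s,\Pi_\chi)L(s,\Pi_\chi)$ is entire of order one. Up to a constant $\omega_\chi$ of modulus one, it equals the same function for the contragredient $\widetilde\Pi_\chi$ evaluated at $1-s$.
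\item The conductor satisfies $1\le N_\chi\ll q^d$. The factor $L_\infty(s,\Pi_\chi)=\prod_{j=1}^d\pi^{-(s+\mu_j)/2}\Gamma(\frac{s+\mu_j}2)$ depends on $\chi$ only through $\chi(-1)$.
\item For some $\beta=\beta(d)<1/2$, we have $\Re\mu_j\ge-\beta$, and all local roots at $p$ have modulus at most $p^\beta$. The same holds for $\widetilde\Pi_\chi$.
\end{itemize}
Our $L(s,\chi)$ is $L(s,\Pi_\chi)$ with the factors at $p\mid N_E$ removed. It is therefore entire of finite order, and
\begin{equation}\label{eq:FE}
L(s,\chi)=\eta(s,\chi)L(1-s,\overline\chi),\qquad\eta(s,\chi):=\omega_\chi N_\chi^{1/2-s}\prod_{\nu\mid N_E\infty}\frac{L_\nu(1-s,\widetilde\Pi_\chi)}{L_\nu(s,\Pi_\chi)}.
\end{equation}
On the strip $-1\le\sigma\le1/2$, the function $\eta$ is holomorphic and its factors at $p\mid N_E$ are bounded. Stirling's formula then gives
\begin{equation}\label{eq:eta}
\eta(s,\chi)\ll(qT)^{d(1/2-\sigma)}\qquad(-1\le\sigma\le1/2).
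\end{equation}
Let $0<\eps\le1/2$. Since $L(s,\chi)\ll1$ for $\sigma\ge1+\eps$, the Phragm\'en--Lindel\"of principle yields
\begin{equation}\label{eq:convex}
L(s,\chi)\ll(qT)^{d(1+\eps-\sigma)/2}\qquad(-\eps\le\sigma\le1+\eps).
\end{equation}
In particular $L(s,\chi)\ll(qT)^{d\eps}$ for $\sigma\ge1-\eps$. Applying Cauchy's estimate and renaming $\eps$, we obtain
\begin{equation}\label{eq:derivs}
L^{(j)}(s,\chi)\ll_{j,\eps}(qT)^\eps\qquad(\sigma\ge1,\ j\ge0,\ \eps>0).
\end{equation}

\subsection{Smooth sums}
A \emph{test function} is a smooth function $\phi$ on $\RR$ supported in $[1,2]$. We put $\|\phi\|:=\max_{0\le j\le d+2}\sup|\phi^{(j)}|$. For each fixed integer $j$, of either sign,
\begin{equation}\label{eq:logs}
\|\phi(u)(\log xu)^j\|\ll\|\phi\|(\log x)^j.
\end{equation}
The Mellin transform $\Phi(s):=\int_0^\infty\phi(u/x)u^{s-1}\,du$ is entire, and integration by parts gives
\begin{equation}\label{eq:Phi}
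\Phi(s)\ll\|\phi\|x^\sigma T^{-d-2}\qquad(|\sigma|\le2).
\end{equation}
By \eqref{eq:logs}, the same bound holds for $\Phi'(s)/\log x$. On any line where the Dirichlet series converges absolutely,
\begin{equation}\label{eq:mellin}
\sum_nf(n)\phi(n/x)=\frac1{2\pi i}\int_{(\sigma)}\Bigl(\sum_n\frac{f(n)}{n^s}\Bigr)\Phi(s)\,ds.
\end{equation}
The sums we must estimate are
\[
S(\chi):=\sum_nc(n)\chi(n)\phi(n/x).
\]

\section{Siegel--Walfisz from Sato--Tate}\label{sec:SW}

The next lemma is our only use of \eqref{eq:ST}. It requires neither a rate of convergence nor a version in arithmetic progressions.

\begin{lemma}\label{lem:lower}
There is a constant $\kappa=\kappa(\ell)<1$ such that $1/L(s,\chi)\ll(\sigma-1)^{-\kappa}$ for $1<\sigma\le2$, uniformly in $t$ and $\chi$.
\end{lemma}

\begin{proof}
Since $|U_\ell|$ is not constant, Cauchy--Schwarz gives the strict inequality
\[
\int|U_\ell|\,d\mu_{ST}<\Bigl(\int U_\ell^2\,d\mu_{ST}\Bigr)^{1/2}=1.
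\]
Choose $\kappa$ strictly between the two sides. By \eqref{eq:ST} we have $\sum_{p\le y}|a(p)|\le\kappa\pi(y)+O(1)$ for all $y$. Partial summation then gives
\[
\log\frac1{|L(s,\chi)|}\le\sum_p\frac{|a(p)|}{p^\sigma}+O(1)\le\kappa\sum_p\frac1{p^\sigma}+O(1)=\kappa\log\frac1{\sigma-1}+O(1).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:small}
For every $A>0$, we have $S(\chi)\ll\|\phi\|\,qx(\log x)^{-A}$.
\end{proposition}

\begin{proof}
Fix $j\ge1$. By the quotient rule, $L^{j+1}\cdot(L'/L)^{(j)}$ is a homogeneous polynomial of degree $j+1$ in $L,L',\dots,L^{(j+1)}$, with coefficients depending only on $j$. By \eqref{eq:derivs} with $\eps=1/(j+1)$, it is $O(qT)$ for $\sigma\ge1$. On the line $\sigma=1+1/\log x$, Lemma~\ref{lem:lower} therefore gives
\[
\sum_n\frac{c(n)\chi(n)(\log n)^j}{n^s}=(-1)^{j+1}\Bigl(\frac{L'}L\Bigr)^{(j)}(s,\chi)\ll qT(\log x)^{\kappa(j+1)}.
\]
Apply \eqref{eq:mellin} to this series, on this line, with the test function $\phi(u)(\log xu)^{-j}$. The left side of \eqref{eq:mellin} is then $S(\chi)$, so \eqref{eq:logs} and \eqref{eq:Phi} give
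\[
S(\chi)\ll\|\phi\|\,qx(\log x)^{\kappa(j+1)-j}.
\]
Since $\kappa<1$, the exponent is below $-A$ when $j$ is large.
\end{proof}

\section{Bombieri--Vinogradov for symmetric powers}\label{sec:BV}

Fix $0<\theta<\min(1/2,2/d)$. For $Q\ge1$, let $\mc X(Q)$ be the set of primitive characters of conductor at most $Q$, so that $|\mc X(Q)|\le Q^2$. The large sieve \cite[Theorem 7.13]{IK} states that, for $Y\ge1$ and any complex numbers $f(n)$,
\begin{equation}\label{eq:LS}
\sum_{\chi\in\mc X(Q)}\Bigl|\sum_{n\le Y}f(n)\chi(n)\Bigr|^2\ll(Q^2+Y)\sum_{n\le Y}|f(n)|^2.
\end{equation}

\subsection{Large conductors}

\begin{proposition}\label{prop:large}
There are constants $C_1,\delta_1>0$, depending only on $\ell$ and $\theta$, such that for $1\le Q\le x^\theta$,
\[
\sum_{\chi\in\mc X(Q)}|S(\chi)|\ll\|\phi\|\bigl(x(\log x)^{C_1}+Qx^{1-\delta_1}\bigr).
\]
\end{proposition}

\begin{proof}
We may assume $\|\phi\|=1$. Let $\eps>0$ be small in terms of $\ell$ and $\theta$, and put $z:=x^\eps$. Let $D$ and $M$ be the partial sums over $n\le z$ of the series for $-L'/L$ and $1/L$, respectively. Vaughan's identity, which is checked by multiplying out, reads
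\[
-\frac{L'}L=D+\Bigl(-\frac{L'}L-D\Bigr)(1-LM)-(L'M+LDM).
\]
Through \eqref{eq:mellin}, it splits $S(\chi)$ into three parts. The first vanishes because $z<x$. We call the second $S_{\mathrm{II}}(\chi)$ and the third $S_{\mathrm I}(\chi)$.

\emph{The bilinear part.} Both $-L'/L-D$ and $1-LM$ have coefficients supported on integers larger than $z$. Thus
\[
S_{\mathrm{II}}(\chi)=\sum_{m,n>z}c(m)g(n)\chi(mn)\phi(mn/x),
\]
where $g$ is independent of $\chi$ and $|g|\le\tau_{2d}$. Cut this sum into $O((\log x)^2)$ boxes $U<m\le2U$, $V<n\le2V$ with $U,V\ge z$ and $UV\le2x$. In each box, separate the variables by applying \eqref{eq:mellin} on $\sigma=0$. By \eqref{eq:Phi}, Cauchy--Schwarz, and \eqref{eq:LS}, the box contributes to $\sum_\chi|S_{\mathrm{II}}(\chi)|$ an amount
\begin{align*}
&\ll\sup_t\sum_{\chi\in\mc X(Q)}\Bigl|\sum_{U<m\le2U}\frac{c(m)\chi(m)}{m^{it}}\Bigr|\,\Bigl|\sum_{V<n\le2V}\frac{g(n)\chi(n)}{n^{it}}\Bigr|\\
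&\ll(Q+U^{1/2})(Q+V^{1/2})(UV)^{1/2}(\log x)^{O(1)}\\
&\ll\bigl(x+Qxz^{-1/2}+Q^2x^{1/2}\bigr)(\log x)^{O(1)}.
\end{align*}
This is acceptable because $\theta<1/2$.

\emph{The linear part.} Integrating by parts to remove the derivative from $L$, we have
\[
S_{\mathrm I}(\chi)=\frac1{2\pi i}\int_{(1+\eps)}LK\,ds,\qquad K:=(M\Phi)'-DM\Phi.
\]
The function $K$ is entire. For $-\eps\le\sigma\le1+\eps$, the trivial bounds $D,M,M'\ll z^2$ give
\begin{equation}\label{eq:K}
K\ll x^{\sigma+4\eps}T^{-d-2}.
\end{equation}
By \eqref{eq:convex} and \eqref{eq:K}, we may move the contour to $\sigma=-\eps$. There \eqref{eq:FE} gives $L=\eta\cdot(H+G)$, where
\[
H:=\sum_{n\le Q^2}a(n)\overline\chi(n)n^{s-1},\qquad G:=\sum_{n>Q^2}a(n)\overline\chi(n)n^{s-1}.
\]
The sum $H$ is finite, so by \eqref{eq:eta} we may move its integral to $\sigma=1/2$:
\[
S_{\mathrm I}(\chi)=\frac1{2\pi i}\int_{(1/2)}\eta HK\,ds+\frac1{2\pi i}\int_{(-\eps)}\eta GK\,ds.
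\]
Consider the terms of $H$ or $G$ with $Y\le n<2Y$. By Cauchy--Schwarz and \eqref{eq:LS}, the absolute value of this block, summed over $\chi\in\mc X(Q)$, is
\[
\ll Q(Q+Y^{1/2})Y^{\sigma-1/2+\eps/2}.
\]
Adding the dyadic blocks gives $\sum_\chi|H|\ll Q^{2+\eps}$ on $\sigma=1/2$ and $\sum_\chi|G|\ll Q$ on $\sigma=-\eps$. Together with \eqref{eq:eta} and \eqref{eq:K}, these bounds yield
\[
\sum_{\chi\in\mc X(Q)}|S_{\mathrm I}(\chi)|\ll Qx^{4\eps}\bigl(x^{1/2}Q^{1+\eps}+Q^{d(1/2+\eps)}\bigr).
\]
Since $\theta<1/2$ and $d\theta/2<1$, this is $O(Qx^{1-\eps})$ for small enough $\eps$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
Let $\Delta:=(\log x)^{-A-1}$. Choose a test function $0\le\psi\le1$ that equals $1$ on $[1+\Delta,2-\Delta]$ and has $\|\psi\|\ll\Delta^{-d-2}$. Take $\phi(u):=\psi(u)/\log xu$, so that $\|\phi\|\ll\Delta^{-d-2}$. Bounding the higher prime powers trivially, we get
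\[
\sum_pa(p)\chi(p)\psi(p/x)=S(\chi)+O(x^{1/2}).
\]
Let $q\le x^\theta$. Replacing the cutoff $x<p\le2x$ by $\psi(p/x)$ changes the sum over a class modulo $q$ by $O(\Delta x/q+1)$. Each character modulo $q$ agrees at primes $p>x$ with the primitive character inducing it. Orthogonality therefore gives
\[
\mc E_\ell(x,q)\ll\frac{\Delta x}q+x^{1/2}+\frac1{\varphi(q)}\sum_{f\mid q}\ \sum_{\substack{\chi\bmod f\\ \text{primitive}}}|S(\chi)|.
\]
The first two terms sum to $O(x(\log x)^{-A})$ over $q\le x^\theta$. For the third, we use $\sum_{q\le x,\,f\mid q}1/\varphi(q)\ll(\log x)^2/f$ and divide the range of $f$ dyadically. Its total is
\[
\ll(\log x)^3\max_{1\le Q\le x^\theta}\frac1Q\sum_{\chi\in\mc X(Q)}|S(\chi)|.
\]
Fix $A'>0$. For $Q\le(\log x)^{A'}$, apply Proposition~\ref{prop:small} with exponent $3A'$. For larger $Q$, apply Proposition~\ref{prop:large}. In both cases,
\[
\frac1Q\sum_{\chi\in\mc X(Q)}|S(\chi)|\ll\Delta^{-d-2}x(\log x)^{C_1-A'}.
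\]
The choice $A'=C_1+A+3+(d+2)(A+1)$ finishes the proof.
\end{proof}

\end{document}
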